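\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}^\infty_c}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Lipc}{\mathrm{Lip}_c}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\DM}{\mathrm{DM}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title{On the self-improvement\\ of the Driver--Melcher gradient bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Under a lower bound on the Ricci curvature, the quadratic gradient bound for
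 the heat semigroup improves itself to an $\mathrm{L}^1$ bound, from which
 logarithmic Sobolev and isoperimetric inequalities follow. This argument
 breaks down when the bound carries a constant larger than one, as it does on
 the Heisenberg group. We prove that for symmetric diffusions the quadratic
 bound of Driver and Melcher still implies the $\mathrm{L}^1$ bound of
 H.-Q. Li and Bobkov's inequality, both integrated against the invariant
 measure. No curvature or doubling assumption is made, and the constants do not
 depend on the dimension. The theorems of Bakry--\'Emery, Bakry--Ledoux and
 E. Milman extend to this setting. In particular, exponential contraction in
 the quadratic Wasserstein distance, with any prefactor, implies Gaussian
 isoperimetry. The exponent $2$ is the exact threshold.
\end{abstract}

{\small\noindent\textbf{Keywords:} Gradient bounds ; hypoelliptic diffusions ;
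logarithmic Sobolev inequality ; isoperimetry\\
\textbf{AMS-MSC:} 60J60 ; 47D07 ; 58J35}

{\footnotesize\tableofcontents}

\section{Introduction}

Semigroup proofs of functional inequalities rest on a commutation between the
gradient and the heat flow, which comes in two strengths. The quadratic one is
the easier to establish, and it leads to Poincar\'e inequalities. The
$\mathrm{L}^1$ one is the standard tool for entropy and isoperimetry, see
\cite{BGL}. This paper asks how much of the second theory is already contained
in the first bound.

\subsection*{The case of a curvature bound}

Let $L$ be a diffusion operator, symmetric for a measure $\mu$, with semigroup
$(P_t)_{t\geq0}$. The two bounds are
\begin{align}
 |\nabla P_tf|^2&\leq K(t)\,P_t(|\nabla f|^2),\label{DM}\\
 |\nabla P_tf|&\leq C(t)\,P_t(|\nabla f|).\label{Li}
\end{align}
When $K(t)=e^{-2\rho t}$, the bound \eqref{DM} is an equality at $t=0$, and its
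derivative there is the curvature condition $\Gamma_2\geq\rho\Gamma$. Bakry
discovered that this condition gives back \eqref{Li} with $C(t)=e^{-\rho t}$.
For a probability measure $\mu$, it implies the logarithmic Sobolev inequality
\cite{BE} and the Gaussian isoperimetric inequality \cite{BL} if $\rho>0$, and
the equivalence of concentration and isoperimetry if $\rho=0$
\cite{Milman,Ledoux11}.

\subsection*{Gradient bounds with a constant}

On the Heisenberg group there is no lower curvature bound. Nevertheless, Driver
and Melcher \cite{DrM} proved \eqref{DM} with a constant $K>1$, and H.-Q. Li
\cite{Li} proved \eqref{Li}, by a much harder argument. Bakry, Baudoin,
Bonnefont and Chafa\"\i\ \cite{BBBC} simplified both proofs and showed that
\eqref{Li} can replace curvature, on this group and for abstract diffusions.
For instance, with a constant $C$ it yields the Bobkov inequality
\begin{equation}\label{eq:localBobkov}
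 \I(P_tf)-P_t(\I(f))\leq C^2\sqrt{2t}\,P_t(|\nabla f|),
\end{equation}
where $\I$ is the Gaussian isoperimetric function. From \eqref{DM} they obtain
only the direct and reverse Poincar\'e inequalities.

The bound \eqref{DM} with a prefactor has since been studied as a weak
curvature condition \cite{Stefani}. By Kuwada's duality \cite{Kuwada}, it says
that the semigroup is $\sqrt{K(t)}$-Lipschitz for the Wasserstein distance
$W_2$, which is what many coupling arguments provide. The bound \eqref{Li}
corresponds to $W_\infty$. A contraction in $W_2$ is known to give Poincar\'e
and Talagrand inequalities \cite{DGW,Mon}. To reach the entropy, earlier
arguments use a further hypothesis, such as a uniform lower curvature bound
\cite{CG,Wang20}, or a bound in $W_\infty$ for Markov chains \cite{CMS}. The
closest self-improvement result is the recent theorem of Baudoin and Yang
\cite{BY}. They show that under \emph{volume doubling}, \eqref{Li} follows from
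a consequence of \eqref{DM}, and this proves \eqref{Li} on every Carnot group.
Doubling, however, is a bound on the dimension. It enters the constants, and it
already fails for the Gaussian measure.

We assume here nothing beyond \eqref{DM} and symmetry. Our main result
(theorems \ref{th:bobkov} and \ref{th:Li}) is that if \eqref{DM} holds with a
constant $K$ up to time $t$, then \eqref{eq:localBobkov} and \eqref{Li} hold
\emph{in the mean}:
\begin{align}
 \int\!\I(P_tf)\,d\mu-\int\!\I(f)\,d\mu
 &\leq 640\,K\sqrt t\int\!|\nabla f|\,d\mu,\label{eq:meanBobkov}\\
 \int\!|\nabla P_tf|\,d\mu&\leq 640\,K^{3/2}\int\!|\nabla f|\,d\mu.
 \label{eq:meanLi}
\end{align}
The three classical theorems above then survive. If $\mu$ is a probability
measure and $K(t)=Ke^{-2\rho t}$ with $\rho>0$, we obtain
\[
 \Ent_\mu(f^2)\leq\frac{2K}{\rho}\int\!|\nabla f|^2\,d\mu
 \quad\text{and}\quad
 \I(\mu(A))\leq\frac{640\,K}{\sqrt\rho}\,\Per(A).
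\]
If $K(t)$ is merely bounded, concentration implies isoperimetry. No inequality
like the last two holds when the square in \eqref{DM} is replaced by a power
$p>2$. Let us stress that we do not deduce the \emph{pointwise} inequalities
\eqref{Li} and \eqref{eq:localBobkov} from \eqref{DM}. The point is that the
invariant measure does not need them.

The usual interpolation along the semigroup is replaced by an induction on
scales. A transport inequality bounds $\int\I(P_tf)\,d\mu$ by its value at a
much earlier time, with a factor which does not depend on the ratio of the two
times. The diffusive scaling then absorbs this factor.

Section \ref{se:facts} fixes the setting, and section \ref{se:fisher} treats
Fisher informations. The inequalities \eqref{eq:meanBobkov} and
\eqref{eq:meanLi} are proved in sections \ref{se:bobkov} and \ref{se:Li}.
Section \ref{se:inegs} contains their consequences, and section \ref{se:sharp}
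the example for $p>2$.

\section{Elementary properties of the semigroup}
\label{se:facts}

Let $\M$ be a connected manifold, $\mu$ a measure with a smooth positive
density, and $X_1,\ldots,X_m$ smooth vector fields satisfying H\"ormander's
condition. We set
\[
 L=-\sum_i X_i^*X_i,\qquad \nabla f=(X_1f,\ldots,X_mf),\qquad
 \lag f\rag=\int\! f\,d\mu,
\]
with adjoints taken in $\mathrm{L}^2(\mu)$, and we assume that the
Carnot--Carath\'eodory distance $d$ is complete. This covers complete weighted
Riemannian manifolds and Carnot groups. No constant below depends on $m$ or on
the dimension of $\M$.

We use the following classical facts, see \cite{Strichartz,GN,BGL}. Closed
balls are compact and geodesics exist. The operator $L$ is essentially
self-adjoint on $\cC$, and $P_t=e^{tL}$ has a smooth, positive and symmetric
kernel $p_t$. The domain $\F$ of the form $\lag|\nabla f|^2\rag$ consists of
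the $f\in\mathrm{L}^2$ with $\nabla f\in\mathrm{L}^2$, and $\cC$ is dense in
it. A continuous function is $\ell$-Lipschitz if and only if
$|\nabla f|\leq\ell$ in the sense of distributions. We write $\Lipc$ for the
compactly supported Lipschitz functions.

The perimeter of a Borel set $A$ of finite measure, and the Kantorovich
distance between $f,g\in\mathrm{L}^1$, are
\begin{align*}
 \Per(A)&=\inf\big\{\liminf\lag|\nabla f_n|\rag\ ;\
 f_n\in\Lipc,\ f_n\to\one_A\text{ in }\mathrm{L}^1\big\},\\
 W(f,g)&=\sup\big\{\lag(g-f)\chi\rag\ ;\
 \chi\text{ bounded and $1$-Lipschitz}\big\}.
\end{align*}

Until section \ref{se:sharp}, we assume \eqref{DM} for all $f\in\cC$ and
$t\geq0$, with a locally bounded Borel function $K(t)$. By density, it holds
almost everywhere for all $f\in\F$. We say that $\DM(K,T)$ holds, where
$0<T\leq\infty$, if one may take $K(t)=K$ for $t\leq T$. By the semigroup
property, $\DM(K,T)$ implies the standing assumption.

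The next two lemmas are essentially known. The first uses the duality argument
of Ledoux \cite{Ledoux94}. The second is the logarithmic Harnack inequality,
see \cite{BGL01,RW,Stefani}.

\begin{lem}[Speed of the heat flow]\label{le:speed}
 We have $P_t1=1$, and for every $f\in\Lipc$,
 \[
 W(f,P_tf)\leq\lag|\nabla f|\rag\int_0^t\!\sqrt{K(s)}\,ds.
 \]
\end{lem}

\begin{proof}
 Let $\chi$ be bounded and $\ell$-Lipschitz. Fix $o\in\M$ and set
 $\chi_n=\chi\min(1,(2-d(o,\cdot)/n)_+)$. Then $\chi_n\in\F$, and \eqref{DM}
 gives $|\nabla P_s\chi_n|\leq\sqrt{K(s)}\,(\ell+\|\chi\|_\infty/n)$. By
 symmetry,
 \[
 \lag(P_tf-f)\chi_n\rag=-\int_0^t\lag\nabla f\cdot\nabla P_s\chi_n\rag\,ds.
 \]
 We let $n\to\infty$. The case $\ell=1$ is the stated bound. The case $\chi=1$,
 $\ell=0$ gives $\lag f\,(P_t1-1)\rag=0$ for every $f\in\Lipc$.
\end{proof}

\begin{lem}[Logarithmic Harnack inequality]\label{le:harnack}
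 Assume $\DM(K,t)$. For every bounded Borel function $g\geq1$ and all
 $x,y\in\M$,
 \[
 P_t(\log g)(y)\leq\log P_tg(x)+\frac{K\,d(x,y)^2}{4t}.
 \]
 In particular, for every Borel set $E$,
 \begin{equation}\label{eq:sets}
 P_t\one_E(y)\geq\frac12\quad\Longrightarrow\quad
 P_t\one_E(x)\geq\frac14\,e^{-Kd(x,y)^2/(2t)}.
 \end{equation}
\end{lem}

\begin{proof}
 By approximation in $\mathrm{L}^1((p_t(x,\cdot)+p_t(y,\cdot))\mu)$, we may
 suppose that $g-1\in\cC$. The function $\psi_s=\log P_{t-s}g$ belongs to $\F$.
 It is bounded with bounded gradient, uniformly in $s\in[0,t]$, and
 $(\partial_s+L)\psi_s=-|\nabla\psi_s|^2$. Set
 \[
 F(s,z)=P_s\psi_s(z)\quad\text{and}\quad G(s,z)=P_s(|\nabla\psi_s|^2)(z).
 \]
 The function $G$ is bounded and continuous on $(0,t)\times\M$. The diffusion
 does not explode, so It\^o's formula gives $\partial_sF=-G$. Moreover
 $|\nabla F|^2\leq KG$ by \eqref{DM}. Let $\gamma:[0,t]\to\M$ be a constant
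 speed geodesic from $x$ to $y$. Then $s\mapsto F(s,\gamma_s)$ is Lipschitz,
 with derivative at most
 \[
 -G+\frac{d(x,y)}{t}\sqrt{KG}\leq\frac{K\,d(x,y)^2}{4t^2}.
 \]
 We integrate over $[0,t]$ to get the first claim. For the second, take
 $g=1+\one_E/a$ with $a=P_t\one_E(x)>0$. This gives
 $\frac12\log(1/a)\leq\log2+Kd(x,y)^2/(4t)$.
\end{proof}

Let $\Phi$ be the standard Gaussian distribution function, and let
$\I=\Phi'\circ\Phi^{-1}$ with $\I(0)=\I(1)=0$. This function is concave and
symmetric about $1/2$, with $\I'=-\Phi^{-1}$ and $\I''=-1/\I$. Since
$\I''\leq-2$, we have $\I(a)\geq a(1-a)$. We also need the nonincreasing
function
\[
 \omega(a)=\sqrt{\log_+\frac1{2a}},\qquad a>0.
\]

\begin{lem}\label{le:I}
 For $v\in(0,1)$ and $a\in[0,1]$, we have $v\,\omega(v)\leq\I(v)$ and
 \begin{equation}\label{eq:young}
 \I(a)\leq32\,\I(v)+2a\,\omega(4v)+2(1-a)\,\omega(4(1-v)).
 \end{equation}
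\end{lem}

\begin{proof}
 The first bound is trivial for $v\geq1/2$. Otherwise write $v=1-\Phi(z)$ with
 $z>0$. The function $H=\Phi'/(1-\Phi)$ is increasing and $H(z)\geq z$, so that
 \[
 \omega(v)^2=\int_0^z\!H(r)\,dr\leq H(z)^2=\frac{\I(v)^2}{v^2}.
 \]
 For \eqref{eq:young}, we may suppose that $v\leq1/2$ by symmetry. If
 $v\geq1/64$, concavity gives $\I(a)\leq\I(1/2)\leq32\,\I(v)$. If $v<1/64$, it
 gives $\I(a)\leq\I(v)+a\,\I'(v)$, and
 \[
 \I'(v)\leq\sqrt{2\log(1/v)}\leq2\sqrt{\log(1/(8v))}=2\,\omega(4v).\qedhere
 \]
\end{proof}

\section{Fisher informations along the semigroup}
\label{se:fisher}

Let $\theta\geq0$ be a continuous concave function on a compact interval. For
$f\in\F$ with values in this interval, we set
$J_\theta(f)=\lag|\nabla f|^2/\theta(f)\rag$, with $0/0=0$. Such a quantity is
usually estimated by applying \eqref{Li} to $f$. Symmetry allows us to apply
\eqref{DM} to a dual function instead.

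\begin{thm}[Monotonicity up to the constant]\label{th:fisher}
 For every $t\geq0$, we have $J_\theta(P_tf)\leq K(t)\,J_\theta(f)$.
\end{thm}

\begin{proof}
 Replacing $\theta$ by $\theta+\eps$ and using monotone convergence, we may
 suppose that $\theta>0$. Let $\Psi:\R\to\R$ be Lipschitz and $\mathcal{C}^1$,
 with $\Psi(0)=0$ and $\Psi'=1/\theta$ on the interval. Set $u=P_tf$ and
 $\psi=\Psi(u)\in\F$. By symmetry and the Cauchy--Schwarz inequality,
 \[
 J_\theta(u)=\lag\nabla u\cdot\nabla\psi\rag
 =\lag\nabla f\cdot\nabla P_t\psi\rag
 \leq J_\theta(f)^{1/2}\,\lag\theta(f)|\nabla P_t\psi|^2\rag^{1/2}.
 \]
 By \eqref{DM}, symmetry again and Jensen's inequality,
 \[
 \lag\theta(f)|\nabla P_t\psi|^2\rag
 \leq K(t)\lag P_t(\theta(f))|\nabla\psi|^2\rag
 \leq K(t)\lag\theta(u)|\nabla\psi|^2\rag=K(t)J_\theta(u).
 \]
 Since $J_\theta(u)$ is finite, the result follows.
\end{proof}

\begin{rmk}[Gradient flows]
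 For $\theta(u)=u$, the quantity $J_\theta^{1/2}$ is the speed of the heat flow
 for the distance $W_2$. Theorem \ref{th:fisher} is then the dual form of a
 familiar principle for gradient flows \cite{AGS}: the speed of an autonomous
 flow grows at most by the Lipschitz constant of the flow.
\end{rmk}

For an integrable function $f:\M\to[0,1]$, we set
$B_f(t)=\lag\I(P_tf)\rag\in[0,\infty]$.

\begin{cor}\label{co:B}
 The function $B_f$ is nondecreasing. Under $\DM(K,t)$,
 \begin{align}
 B_f(t)&\leq B_f(0)+Kt\,J_\I(f)\qquad\text{if }f\in\F,\label{eq:start}\\
 \lag|\nabla P_tf|\rag&\leq\sqrt{K/t}\ B_f(t).\label{eq:reverse}
 \end{align}
\end{cor}

\begin{proof}
 Let $\I_\eps$ solve $\I_\eps''=-1/(\I+\eps)$ and vanish at $0$ and $1$. The
 representation by the Green function of $[0,1]$ shows that $\I_\eps$ increases
 to $\I$ as $\eps$ decreases to $0$. The mass $\lag P_sf\rag$ is constant, and
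 $u\mapsto\lag\I_\eps(u)-\I_\eps'(0)u\rag$ extends to a $\mathcal{C}^1$
 functional on $\mathrm{L}^2$. Hence
 $\partial_s\lag\I_\eps(P_sf)\rag=J_{\I+\eps}(P_sf)$ for $s>0$. By monotone
 convergence,
 \[
 B_f(t)=B_f(0)+\int_0^t\!J_\I(P_sf)\,ds.
 \]
 This gives the monotonicity and, with theorem \ref{th:fisher}, the bound
 \eqref{eq:start}. The same theorem gives $J_\I(P_tf)\leq KJ_\I(P_sf)$ for
 $0<s\leq t$, so that $t\,J_\I(P_tf)\leq KB_f(t)$. Finally,
 $\lag|\nabla P_tf|\rag^2\leq J_\I(P_tf)B_f(t)$ by the Cauchy--Schwarz
 inequality.
\end{proof}

\section{A Bobkov inequality in the mean}
\label{se:bobkov}

The proof of \eqref{eq:localBobkov} in \cite{BL,BBBC} shows first that
$\Phi^{-1}(P_tf)$ is Lipschitz, and this step uses \eqref{Li}. We construct
instead a Lipschitz function which lies above $\omega(4P_tf)$ and whose
integral against $f$ is under control.

\subsection{A transport inequality}

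\begin{lem}[A Lipschitz majorant]\label{le:sandwich}
 Assume $\DM(K,s)$. Let $f:\M\to[0,1]$ be a Borel function which is not almost
 everywhere zero. There is a $\sqrt{K/s}$-Lipschitz function $w$ such that
 \[
 \omega(4P_sf)\leq w\leq2\,P_{s/2}\big(\omega(P_{s/2}f)\big).
 \]
\end{lem}

\begin{proof}
 Let $u=P_{s/2}f>0$, and let $m(y)>0$ be a median of $u$ under the probability
 measure $p_{s/2}(y,\cdot)\mu$. By \eqref{eq:sets} with $E=\{u\geq m(y)\}$, we
 have for all $x,y$
 \[
 P_sf(x)=P_{s/2}u(x)\geq m(y)\,P_{s/2}\one_E(x)
 \geq\frac{m(y)}4\,e^{-Kd(x,y)^2/s}.
 \]
 It follows that $\omega(4P_sf(x))\leq\omega(m(y))+\sqrt{K/s}\,d(x,y)$. Define
 \[
 w(x)=\inf_{y\in\M}\Big(\omega(m(y))+\sqrt{K/s}\,d(x,y)\Big).
 \]
 This function is $\sqrt{K/s}$-Lipschitz and satisfies the lower bound. For the
 upper bound, $w(x)\leq\omega(m(x))$. Moreover $\omega(u)\geq\omega(m(x))$ on
 the set $\{u\leq m(x)\}$, which has probability at least $1/2$ under
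 $p_{s/2}(x,\cdot)\mu$.
\end{proof}

The next inequality is an $\mathrm{L}^1$ counterpart of the entropy--cost
inequality of Bobkov, Gentil and Ledoux \cite{BGL01}. What matters is that the
factor in front of $B_f(s)$ is a numerical constant.

\begin{prop}\label{pr:transport}
 Assume $\DM(K,s)$. For all integrable $f,g:\M\to[0,1]$,
 \[
 \lag\I(g)\rag\leq40\,B_f(s)+4\sqrt{K/s}\ W(f,g).
 \]
\end{prop}

\begin{proof}
 We may suppose that the right hand side is finite, and then
 $\lag f\rag=\lag g\rag$. If $f=0$ or $f=1$ almost everywhere, then $g=f$ and
 there is nothing to prove. Otherwise $0<P_sf<1$. Let $w$ and $\tilde w$ be
 given by lemma \ref{le:sandwich} for $f$ and for $1-f$. By \eqref{eq:young}
 with $a=g$ and $v=P_sf$,
 \begin{equation}\label{eq:pointwise}
 \I(g)\leq32\,\I(P_sf)+2g\,w+2(1-g)\,\tilde w.
 \end{equation}
 Set $u=P_{s/2}f$. Symmetry, lemma \ref{le:I} and the monotonicity of $B_f$
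 give
 \[
 \lag fw\rag\leq2\lag f\,P_{s/2}(\omega(u))\rag=2\lag u\,\omega(u)\rag
 \leq2B_f(s/2)\leq2B_f(s).
 \]
 In the same way, $\lag(1-f)\tilde w\rag\leq2B_f(s)$. We now test the
 definition of $W$ with multiples of $\min(w,N)$ and $\min(\tilde w,N)$, and
 let $N\to\infty$. This shows that $\lag gw\rag$ and $\lag(1-g)\tilde w\rag$
 are both at most $2B_f(s)+\sqrt{K/s}\,W(f,g)$. It remains to integrate
 \eqref{eq:pointwise}.
\end{proof}

\subsection{Induction on scales}

\begin{thm}[Bobkov inequality in the mean]\label{th:bobkov}
 Assume $\DM(K,t)$. For every nonnegative $f\in\Lipc$,
 \begin{equation}\label{eq:levels}
 \int_0^\infty\!\lag\I(P_t\one_{\{f>a\}})\rag\,da
 \leq640\,K\sqrt t\,\lag|\nabla f|\rag.
 \end{equation}
 If moreover $f\leq1$, then \eqref{eq:meanBobkov} holds. For every Borel set
 $A$ of finite measure,
 \begin{equation}\label{eq:setBobkov}
 \lag\I(P_t\one_A)\rag\leq640\,K\sqrt t\ \Per(A).
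 \end{equation}
\end{thm}

\begin{proof}
 \textbf{Step 1.} Let $h\in\Lipc$ take values in $[0,1]$, and set
 $b_h(\tau)=B_h(\tau)/\sqrt\tau$ for $0<\tau\leq t$. Lemma \ref{le:speed} gives
 $W(h,P_\tau h)\leq\sqrt K\,\tau\lag|\nabla h|\rag$. We apply proposition
 \ref{pr:transport} to the pair $(h,P_\tau h)$ with $s=\tau/80^2$, and divide
 by $\sqrt\tau$. The result is
 \[
 b_h(\tau)\leq\tfrac12\,b_h(\tau/80^2)+320\,K\lag|\nabla h|\rag.
 \]
 After $n$ iterations, with $\eps=80^{-n}\sqrt t$, and by \eqref{eq:start} at
 time $\eps^2$,
 \begin{equation}\label{eq:iterated}
 b_h(t)\leq2^{-n}\Big(\frac{\lag\I(h)\rag}{\eps}+K\eps\,J_\I(h)\Big)
 +640\,K\lag|\nabla h|\rag.
 \end{equation}

 \textbf{Step 2.} We cut $f$ into layers of height $\eps$, for which the bracket
 in \eqref{eq:iterated} is bounded on average. Let $\eta(r)=\sin^2(\pi r/2)$ on
 $[0,1]$, extended by $0$ on the left and by $1$ on the right. Then
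 $(\eta')^2=\pi^2\eta(1-\eta)\leq\pi^2\I(\eta)$. For $a>0$, the function
 $h_a=\eta((f-a)/\eps)$ belongs to $\Lipc$, and almost everywhere on $\M$,
 \[
 \int_0^\infty\!|\nabla h_a|\,da\leq|\nabla f|,\qquad
 \int_0^\infty\!\I(h_a)\,da\leq\eps\,\one_{\{f>0\}},\qquad
 \int_0^\infty\frac{|\nabla h_a|^2}{\I(h_a)}\,da
 \leq\frac{\pi^2}{\eps}|\nabla f|^2.
 \]
 Integrating \eqref{eq:iterated} with respect to $a$, we obtain
 \[
 \frac1{\sqrt t}\int_0^\infty\!\lag\I(P_th_a)\rag\,da
 \leq2^{-n}\Big(\mu(f>0)+\pi^2K\lag|\nabla f|^2\rag\Big)
 +640\,K\lag|\nabla f|\rag.
 \]
 As $n\to\infty$, the function $h_a$ tends pointwise to $\one_{\{f>a\}}$, and
 Fatou's lemma gives \eqref{eq:levels}.

 \textbf{Step 3.} Let $f_n\in\Lipc$ tend to $\one_A$ in $\mathrm{L}^1$. By
 truncation we may suppose that $0\leq f_n\leq1$. For each $a\in(0,1)$, the
 function $\one_{\{f_n>a\}}$ tends to $\one_A$ in $\mathrm{L}^1$, so its image
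 under $P_t$ converges pointwise. Thus \eqref{eq:setBobkov} follows from
 \eqref{eq:levels} and Fatou's lemma.

 \textbf{Step 4.} Bobkov's inequality on the line \cite{Bobkov} states that
 $\I(\E g(Z))-\E\,\I(g(Z))\leq\E|g'(Z)|$, for a standard Gaussian variable $Z$
 and a smooth function $g:\R\to[0,1]$. If $g$ is increasing, a change of
 variable turns it into
 \[
 \I(\E U)-\E\,\I(U)\leq\int_0^1\!\I(\mathbb{P}(U>a))\,da,\qquad U=g(Z).
 \]
 Both sides are continuous under convergence in law, so this holds for every
 random variable $U$ in $[0,1]$. We apply it to $U=f$ under $p_t(x,\cdot)\mu$,
 integrate in $x$, and use \eqref{eq:levels}. This gives
 \eqref{eq:meanBobkov}.
\end{proof}

\section{A proof of the H.-Q. Li inequality in the mean}
\label{se:Li}

\begin{thm}[H.-Q. Li inequality in the mean]\label{th:Li}
 Assume $\DM(K,t)$. For every $f\in\Lipc$ and every Borel set $A$ of finite
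 measure,
 \[
 \lag|\nabla P_tf|\rag\leq640\,K^{3/2}\lag|\nabla f|\rag
 \quad\text{and}\quad
 \lag|\nabla P_t\one_A|\rag\leq640\,K^{3/2}\,\Per(A).
 \]
\end{thm}

\begin{proof}
 The second bound is the combination of \eqref{eq:reverse} and
 \eqref{eq:setBobkov}. For the first, we may suppose that $f\geq0$, because
 $|\nabla f|=|\nabla f_+|+|\nabla f_-|$ almost everywhere. Then
 $P_tf=\int_0^\infty P_t\one_{\{f>a\}}\,da$, and by \eqref{eq:reverse},
 \[
 \lag|\nabla P_tf|\rag\leq\int_0^\infty\!\lag|\nabla P_t\one_{\{f>a\}}|\rag\,da
 \leq\sqrt{\frac Kt}\int_0^\infty\!\lag\I(P_t\one_{\{f>a\}})\rag\,da.
 \]
 We conclude with \eqref{eq:levels}.
\end{proof}

\section{Functional inequalities for the invariant measure}
\label{se:inegs}

Except in corollary \ref{co:carnot}, $\mu$ is a probability measure throughout
this section.

\subsection{Logarithmic Sobolev and $\varphi$-entropy inequalities}

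These need only theorem \ref{th:fisher}. Let $\varphi$ be a smooth function on
an open interval, with $\varphi''>0$ and $1/\varphi''$ concave. The constant
below is the one derived from \eqref{Li} in \cite{BBBC}, with $K(t)$ in place
of $C(t)^2$.

\begin{thm}[Bakry--\'Emery theorem with a prefactor]\label{th:lsi}
 For every Lipschitz function $f$ with values in a compact subset of the domain
 of $\varphi$,
 \[
 \lag\varphi(f)\rag-\varphi(\lag f\rag)
 \leq\Big(\int_0^\infty\!K(t)\,dt\Big)\lag\varphi''(f)|\nabla f|^2\rag.
 \]
 In particular, if $K(t)=Ke^{-2\rho t}$ with $\rho>0$, then for every
 $f\in\cC$,
 \[
 \Ent_\mu(f^2):=\lag f^2\log f^2\rag-\lag f^2\rag\log\lag f^2\rag
 \leq\frac{2K}\rho\,\lag|\nabla f|^2\rag.
 \]
\end{thm}

\begin{proof}
 The kernel of $L$ consists of the constants, so $P_tf\to\lag f\rag$ in
 $\mathrm{L}^2$. The left hand side therefore equals
 $\int_0^\infty J_{1/\varphi''}(P_tf)\,dt$, and theorem \ref{th:fisher}
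 applies. For the last claim, take $\varphi(u)=u\log u$ and the function
 $f^2+\eps$, and let $\eps\to0$.
\end{proof}

\subsection{Isoperimetric inequalities}

For a Borel set $A$ with $0<\mu(A)<1$, let $W_A=W(\one_A,\mu(A))>0$. This is
$\mu(A)$ times the Kantorovich distance between $\mu(\cdot\,|A)$ and $\mu$. The
next statement is an isoperimetric version of the HWI inequality of Otto and
Villani \cite{OV}.

\begin{thm}[Isoperimetric HWI inequality]\label{th:hwi}
 Assume $\DM(K,T)$. If $W_A$ is finite and $64\,KW_A^2\leq T\,\I(\mu(A))^2$, the
 latter being automatic when $T=\infty$, then
 \[
 \I(\mu(A))^2\leq640^2\,K^{3/2}\,W_A\,\Per(A).
 \]
\end{thm}

\begin{proof}
 Proposition \ref{pr:transport} with $f=\one_A$ and $g=\mu(A)$, together with
 \eqref{eq:setBobkov}, gives for $0<s\leq T$
 \[
 \I(\mu(A))\leq40\cdot640\,K\sqrt s\ \Per(A)+4\sqrt{K/s}\ W_A.
 \]
 Choose $\sqrt s=8\sqrt K\,W_A/\I(\mu(A))$.
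\end{proof}

\begin{cor}[Bakry--Ledoux theorem with a prefactor]\label{co:BL}
 If $K(t)=Ke^{-2\rho t}$ with $\rho>0$, then for every Borel set $A$,
 \[
 \I(\mu(A))\leq\frac{640\,K}{\sqrt\rho}\,\Per(A).
 \]
\end{cor}

\begin{proof}
 Let $t\to\infty$ in lemma \ref{le:speed}, and then let $f$ tend to $\one_A$.
 This gives $W_A\leq\sqrt K\rho^{-1}\Per(A)$. Now apply theorem \ref{th:hwi}
 with $T=\infty$.
\end{proof}

The next corollary extends results proved by E. Milman \cite{Milman} under a
lower curvature bound. The case $T<\infty$ corresponds to negative curvature.

\begin{cor}[Concentration implies isoperimetry]
 Let $\kappa\geq1$ and $R>0$. Suppose that
 $\mu(\chi-\lag\chi\rag>r)\leq2e^{-(r/R)^\kappa}$ for all $r>0$ and all bounded
 $1$-Lipschitz functions $\chi$. Assume either $\DM(K,\infty)$, or $\kappa=2$
 and $\DM(K,T)$ with $T\geq1024\,KR^2$. Then, with a universal constant $c>0$,
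 \[
 \Per(A)\geq\frac{c}{K^{3/2}R}\,\mu(A)\Big(\log\frac2{\mu(A)}\Big)^{1-1/\kappa}
 \quad\text{whenever }0<\mu(A)\leq\tfrac12.
 \]
\end{cor}

\begin{proof}
 Set $a=\mu(A)$ and $\ell=\log(2/a)\geq1$. Splitting the integral at
 $r=R\,\ell^{1/\kappa}$, we find
 \[
 W_A\leq\int_0^\infty\!\min\big(a,2e^{-(r/R)^\kappa}\big)\,dr
 \leq2R\,a\,\ell^{1/\kappa}.
 \]
 Next, $(\I(a)/a)^2$ is at least $\log(1/(2a))$ by lemma \ref{le:I}, and at
 least $2/\pi$ by concavity. Hence $\I(a)\geq\frac12a\sqrt\ell$. If $\kappa=2$,
 this gives $W_A\leq4R\,\I(a)$. In both cases theorem \ref{th:hwi} applies and
 yields the result.
\end{proof}

\subsection{Two classes of examples}

The first class is given by the dissipativity condition under which Djellout,
Guillin and Wu \cite{DGW} proved Talagrand's inequality. It gives no control on
the curvature of $L$, which involves second derivatives of $\sigma$.

\begin{cor}[Multiplicative noise]
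 On $\R^n$, let
 $L=\sum_{i,j}(\sigma\sigma^\top)_{ij}\partial^2_{ij}+\sum_ib_i\partial_i$ have
 smooth coefficients and be symmetric for a probability measure $\mu$. Suppose
 that $\lambda\,\mathrm{Id}\leq\sigma\sigma^\top\leq\Lambda\,\mathrm{Id}$ with
 $\lambda>0$, and that for some $\rho>0$ and all $x,y$,
 \[
 (b(x)-b(y))\cdot(x-y)+\|\sigma(x)-\sigma(y)\|_{\mathrm{HS}}^2
 \leq-\rho\,|x-y|^2.
 \]
 Then $\mu$ satisfies the logarithmic Sobolev inequality of theorem
 \ref{th:lsi} and the isoperimetric inequality of corollary \ref{co:BL} with
 $K=\Lambda/\lambda$, for every $n$.
\end{cor}

\begin{proof}
 The fields $X_i$ are the columns of $\sigma$. Two solutions of
 $dY_t=b(Y_t)dt+\sqrt2\,\sigma(Y_t)dB_t$ driven by the same noise satisfy
 $\E|Y_t^x-Y_t^y|^2\leq e^{-2\rho t}|x-y|^2$. By the Cauchy--Schwarz
 inequality, letting $y\to x$, the Euclidean gradient $D$ satisfies
 $|DP_tf|^2\leq e^{-2\rho t}P_t(|Df|^2)$ for $f\in\cC$. Finally,
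 $\lambda|Df|^2\leq|\nabla f|^2\leq\Lambda|Df|^2$.
\end{proof}

The second class contains the Carnot groups with their Haar measure. There
$\DM(K,\infty)$ holds by \cite{Melcher}, $Q$ is the homogeneous dimension, and
$h=p_1(0,0)$.

\begin{cor}[Isoperimetry from a heat kernel bound]\label{co:carnot}
 Assume $\DM(K,\infty)$, and that $p_t\leq h\,t^{-Q/2}$ for all $t>0$, with
 $Q\geq1$. Then for $0<\mu(A)<\infty$,
 \[
 \Per(A)\geq\frac{\sqrt Q}{1280\,e\,K}\,h^{-1/Q}\,\mu(A)^{1-1/Q}.
 \]
\end{cor}

\begin{proof}
 Choose $t^{Q/2}=2e^Qh\,\mu(A)$. Then $u=P_t\one_A\leq e^{-Q}/2$, and lemma
 \ref{le:I} gives $\lag\I(u)\rag\geq\sqrt Q\,\mu(A)$. Apply
 \eqref{eq:setBobkov}.
\end{proof}

The factor $\sqrt Q$ is the correct order already on $\R^Q$. It is lost when
one uses only the reverse Poincar\'e inequality, as in \cite{BB}.

\section{Optimality of the exponent}
\label{se:sharp}

A gradient bound with exponent $p\leq2$ implies \eqref{DM} by Jensen's
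inequality. No larger exponent is enough for theorem \ref{th:lsi} or corollary
\ref{co:BL}, even on the line.

\begin{thm}[Counter example]
 For every $p>2$, there are a constant $C$ and a family of diffusions on $\R$,
 symmetric for probability measures $\mu_\eps$, which all satisfy
 \[
 |(P_tf)'|\leq Ce^{-t/2}\big(P_t(|f'|^p)\big)^{1/p},\qquad t\geq0,\ f\in\cC,
 \]
 while the logarithmic Sobolev constant of $\mu_\eps$ and
 $\sup_A\I(\mu_\eps(A))/\Per(A)$ tend to infinity as $\eps\to0$.
\end{thm}

\begin{proof}
 For an integer $n\geq2$ and $\delta\in(0,1)$, set
 \[
 \beta=n-\delta,\qquad\alpha=n+1-2\delta>1,\qquad q=(2-\delta)\beta/\alpha.
 \]
 We fix $\delta$ small and $n$ large so that $q\geq p/(p-1)$. With
 $r=\sqrt{x^2+\eps^2}$, let
 \[
 d\mu_\eps=Z_\eps^{-1}r^{-\alpha}e^{-x^2/2}dx,\qquad
 L=\partial_x^2+b\,\partial_x,\qquad b=-\alpha x/r^2-x.
 \]

 \textbf{Step 1.} Since $\alpha>1$, we have $Z_\eps\to\infty$. For $A=[1,2]$,
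 it follows that $\mu_\eps(A)\to0$, while $\Per(A)/\mu_\eps(A)$ stays bounded.
 For a fixed nonzero $f\in\cC$ supported in $A$, the ratio
 $\lag(f')^2\rag/\lag f^2\rag$ also stays bounded, whereas
 $\Ent_{\mu_\eps}(f^2)\geq\lag f^2\rag\log(1/\mu_\eps(A))$. Thus both constants
 blow up.

 \textbf{Step 2.} Let $k(y)=\E|ye_1+G|^{-\beta}$, where $G$ is a standard
 Gaussian vector in $\R^n$. As $\beta<n$, this function is finite and smooth.
 It is nonincreasing for $y\geq0$, being a convolution of radially decreasing
 functions, and $y^\beta k(y)\to1$ at infinity. The heat equation for
 $\E|z+\sqrt s\,G|^{-\beta}$ reads $k''+(y+(n-1)/y)k'+\beta k=0$. Therefore
 $h(y)=y^\beta k(y)$ is bounded on $(0,\infty)$, has a positive lower bound on
 $[1,\infty)$, and satisfies
 \begin{equation}\label{eq:ode}
 h''+\Big(y-\frac\alpha y\Big)h'+\frac{q\alpha}{y^2}\,h=0,
 \qquad yh'\leq\beta h.
 \end{equation}

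 \textbf{Step 3.} Let $\ell_t^2=(1+\eps^2)e^{2t}-1\geq\eps^2+2t$ and
 $F(t,x)=h(r/\ell_t)$. Denoting derivatives in $r$ by subscripts, we get from
 \eqref{eq:ode}
 \[
 \partial_tF=-(1+\ell_t^{-2})\,rF_r
 =F_{rr}-\Big(\frac\alpha r+r\Big)F_r+\frac{q\alpha}{r^2}F.
 \]
 Since $b'+1=\alpha(x^2-\eps^2)/r^4$, a direct computation gives
 \[
 LF+q(b'+1)F=\frac{x^2}{r^2}\,\partial_tF
 +\frac{\eps^2}{r^4}\,(rF_r-q\alpha F).
 \]
 Using $rF_r\leq\beta F$ and $q\alpha-\beta=(1-\delta)\beta$, we deduce that
 \[
 LF+q(b'+1)F-\partial_tF
 \leq\beta\eps^2\Big(\frac{1+\ell_t^{-2}}{r^2}-\frac{1-\delta}{r^4}\Big)F
 \leq\gamma(t)F,
 \]
 where $\gamma(t)=c_0\,\eps^2(1+\ell_t^{-2})^2$ and $c_0=\beta/(4-4\delta)$.
 Note that $\int_0^t\gamma\leq c_0(1+2\eps^2t)$.

 Let $Y$ be the diffusion started at $x$, and let
 $D_t=\exp\int_0^tb'(Y_s)\,ds$. By It\^o's formula,
 $F(t-s,Y_s)\,D_s^q\exp(qs-\int_{t-s}^t\gamma)$ is a nonnegative
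 supermartingale for $s\in[0,t]$. Since $F(0,\cdot)\geq\inf_{[1,\infty)}h>0$, we
 obtain for all small $\eps$
 \[
 \E D_t^q\leq\frac{\sup h}{\inf_{[1,\infty)}h}\,e^{c_0(1+2\eps^2t)-qt}
 \leq C^qe^{-qt/2},
 \]
 with $C$ independent of $\eps$, $t$ and $x$. As $b'$ is bounded for fixed
 $\eps$, we have $(P_tf)'(x)=\E(f'(Y_t)D_t)$. H\"older's inequality concludes
 the proof.
\end{proof}

\end{document}
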